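# Smooth *p*-Wasserstein Distance: Exact Empirical Rates and the Sharp Sub-Gaussian Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian smoothing gives the empirical $p$-Wasserstein distance a dimension-free rate $n^{-1/2}$ when the noise level $\sigma$ is large compared with the sub-Gaussian constant $\beta$ of the data. How large $\sigma$ must be was known only for $p=2$, and the exponent of the slower rate that otherwise occurs only for $p=2$ on the line. We determine the worst-case expected distance over $\beta$-sub-Gaussian laws up to constant factors, logarithms included, for every $p>1$, dimension $d$, and $\beta,\sigma>0$. We also find the exact range of $\beta$, endpoint included, in which every such law has the fast rate, and we prove a limit distribution throughout that range. The main tool is a nonlinear version of the comparison between $\mathsf W_p$ and a dual Sobolev norm.

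## 1 Introduction

The Wasserstein distance $\mathsf W_p$ is hard to estimate in high dimensions. If $\hat\mu_n$ is the empirical measure of $n$ independent draws from a law $\mu$ on $\mathbb R^d$, then $\mathsf W_p(\hat\mu_n,\mu)$ is typically of order $n^{-1/d}$ for $d>2p$ (Fournier & Guillin, 2015). One remedy is to convolve both measures with $\mathcal N_\sigma=\mathcal N(0,\sigma^2\mathrm I)$ and use
$$\mathsf W_p^{(\sigma)}(\mu,\nu):=\mathsf W_p(\mu*\mathcal N_\sigma,\nu*\mathcal N_\sigma).$$

### 1.1 Rates for Smooth Wasserstein Distances

Let $\mu$ be $\beta$-sub-Gaussian. Goldfeld et al. (2020) obtained the rate $n^{-1/2}$ for $p=1$, and for $p=2$ when $\beta<\sigma/2$. Nietert, Goldfeld and Kato (2021) treated all $p>1$. They proved a limit theorem for a Sobolev metric that controls $\mathsf W_p^{(\sigma)}$, and deduced the rate $n^{-1/2}$ when $\beta<\sigma/\sqrt{2(p-1)}$. Goldfeld et al. (2024) identified the limit law of $\sqrt n\,\mathsf W_p^{(\sigma)}(\hat\mu_n,\mu)$ itself under a tail condition of the same kind.

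The closest work is that of Block, Jia, Polyanskiy and Rakhlin (2022), which concerns $p=2$. They showed that the fast rate holds for $\beta<\sigma$ and can fail for $\beta>\sigma$. For $\beta>\sigma$ and $d=1$, they found the worst-case rate $n^{-\alpha+o(1)}$ with $\alpha=(\sigma^2+\beta^2)^2/(4(\sigma^4+\beta^4))$. Their results leave open the exponent for $d\ge2$ and the case $\beta=\sigma$.

### 1.2 Contributions

We first bound $\mathsf W_p$ by a nonlinear functional of a flux between the two measures (Theorem 1). This bound stays accurate where the smoothed density is too small for linearization.

We then determine the exact order of the worst-case expected distance for all $p,d,\beta,\sigma$ (Theorem 2). For $p=2$, the exponent of Block et al. turns out to be correct in every dimension, and their factor $n^{o(1)}$ becomes an explicit power of $\log n$. For $p\neq2$, we obtain the sharp threshold $\beta_p$, which is always larger than $\sigma/\sqrt{2(p-1)}$.

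Finally, we prove the limit theorem for all $\beta\le\beta_p$, except when $p=2$, $d\ge2$ and $\beta=\sigma$ (Theorem 3). In that case, and whenever $\beta>\beta_p$, a single fixed law violates the fast rate (Proposition 1).

### 1.3 Related Work

Slower rates under polynomial moment conditions are studied by Cosso et al. (2025) and Yang & Zhang (2026). Larsson et al. (2025) and Wang (2026) prove fast rates and limit laws for the smooth adapted distance under sufficient tail or log-concavity conditions. Wang also shows that the fast rate fails for $\mathcal N(0,\beta^2)$ when $\sigma^2<(p-2)\beta^2$. Our lower bounds develop the examples with rare distant atoms of Goldfeld et al. (2020) and Block et al. (2022).

## 2 Preliminaries

### 2.1 Notation

Fix $1<p<\infty$ with conjugate index $q$. Let $\varphi_\sigma$ be the density of $\mathcal N_\sigma$, and write $\varphi=\varphi_1$. We identify measures with their densities. Let $\mathcal S_\beta$ be the class of laws on $\mathbb R^d$ with
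$$\mathbb E e^{\langle\alpha,X\rangle}\le e^{\beta^2|\alpha|^2/2}\quad\text{for all }\alpha\in\mathbb R^d.$$
These laws are centered, which costs nothing by translation invariance. Put
$$\kappa=\sigma^2/\beta^2,\qquad \Delta_n(\mu)=\mathbb E\big[\mathsf W_p^{(\sigma)}(\hat\mu_n,\mu)\big].$$

### 2.2 Background

**Transport bounds.** We use $\mathsf W_p$ for finite measures of equal mass. Adding the same measure to both arguments does not increase it. Suppose $\nu_0,\nu_1$ are densities with finite $p$th moments and $\nu_1-\nu_0=-\nabla\cdot w$ for an integrable field $w$, called a *flux*. The dynamic formulation of transport (Ambrosio et al., 2008, Theorem 8.3.1) gives
$$\mathsf W_p(\nu_0,\nu_1)\le\int_0^1\Big(\int|w|^p\nu_t^{1-p}\,dx\Big)^{1/p}dt,\qquad \nu_t=(1-t)\nu_0+t\nu_1.\tag{1}$$
In the other direction, if $A^t$ is the closed $t$-neighborhood of a set $A$, every coupling moves mass at least $\nu_1(A)-\nu_0(A^t)$ farther than $t$. Hence
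$$\mathsf W_p(\nu_0,\nu_1)^p\ge t^p\big(\nu_1(A)-\nu_0(A^t)\big).\tag{2}$$

**Central limit theorem in $L^p$.** Let $\xi$ be a centered random element of an $L^p$ space. Assume either that $p\le2$ and $\int(\mathbb E|\xi(x)|^2)^{p/2}<\infty$, or that $p\ge2$ and $\mathbb E\|\xi\|^2<\infty$. Then normalized sums of independent copies converge in law to a Gaussian element, and their norms have bounded moments of order $\min\{p,2\}$ (Ledoux & Talagrand, 1991, Chapters 9–10).

## 3 Comparison with a Nonlinear Flux Functional

Since $\nu_t\ge(1-t)\nu_0$, inequality (1) yields $\mathsf W_p(\rho,\nu)\le p(\int|w|^p\rho^{1-p})^{1/p}$. This is the dual Sobolev comparison (Dolbeault et al., 2009; Peyre, 2018) on which Nietert et al. (2021) rely. It moves mass at speed $|w|/\rho$, which is wasteful where $\rho$ is tiny. When $\rho$ dominates a Gaussian, the speed can be capped. With $\bar r=1+|x|$, define
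$$\Psi(x,t)=t\,\min\Big\{\frac{t}{\rho(x)},\ \frac1{\bar r}\log\Big(1+\frac{\bar r\,t}{\varphi(x)}\Big)\Big\}^{p-1},\qquad I(w)=\int\Psi(x,|w(x)|)\,dx.$$

**Theorem 1 (Nonlinear comparison).** *Let $\rho,\nu$ be probability densities with finite $p$th moments, with $\rho\ge c_0\varphi$ for some $c_0>0$. If $\nu-\rho=-\nabla\cdot w$ with $w$ integrable, then*
$$\mathsf W_p(\rho,\nu)\le C(p,d,c_0)\,\big(I(w)^{1/p}+I(w)\big).$$

The proof pushes a little Gaussian mass outward into the region where $\rho$ is too small, and applies (1) to the modified density. All proofs are in the appendix.

## 4 Empirical Approximations

Let $\theta=(\kappa^2-1)/(4\kappa)$, and define exponents $a$ and $b$ as follows.

| Regime | $a$ | $2b$ |
|---|---|---|
| $\kappa<1$ | $\dfrac{(1+\kappa)^2}{2(1+\kappa^2)}$ | $(d-1)(1-a)+2a-p-1$ |
| $\kappa=1$ | $1$ | $d-1$ |
| $\kappa>1$ | $\dfrac{(1+\kappa)^2}{4\kappa}$ | $(d-1)\max\{1,\theta\}-p-1$ |

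**Theorem 2 (Exact rate).** *For all $p>1$, $d\ge1$, $\beta,\sigma>0$ and $n\ge2$,*
$$\sup_{\mu\in\mathcal S_\beta}\Delta_n(\mu)\ \asymp\ \sigma\Big[n^{-1/2}+\big(n^{-a}(\log n)^b\big)^{1/p}\Big],$$
*with constants depending only on $p$, $d$ and $\kappa$.*

For $\kappa<1$, the slow term arises when fluctuations of a distant cluster must cross a valley of the smoothed density. For $\kappa>1$, it arises from single observations whose Gaussian tails exceed that density. The upper bound applies Theorem 1 to an explicit flux and shows that the dominant cost is confined to a thin layer.

The function $\kappa\mapsto2a$ increases continuously from $1$ to $\infty$. It equals $p$ at
$$\kappa_p=\begin{cases}\dfrac{p-1}{1+\sqrt{p(2-p)}},&p\le2,\\[2mm] p-1+\sqrt{p(p-2)},&p\ge2.\end{cases}$$
Set $\beta_p=\sigma/\sqrt{\kappa_p}$. Note that $\kappa_p<2(p-1)$ for every $p>1$.

**Corollary 1 (Uniform fast rate).** *We have $\sup_{\mathcal S_\beta}\Delta_n=O(n^{-1/2})$ if and only if $\beta<\beta_p$, or $\beta=\beta_p$ and $b\le0$.*

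For a fixed law, the logarithm at the threshold disappears unless $p=2$.

**Theorem 3 (Limit distribution).** *Let $\mu\in\mathcal S_\beta$. Suppose that $\beta<\beta_p$, or that $\beta=\beta_p$ and either $p\ne2$ or $d=1$. Then*
$$\sqrt n\,\mathsf W_p^{(\sigma)}(\hat\mu_n,\mu)\xrightarrow{d}\|G\|:=\sup\big\{G(f):f\in C_0^\infty,\ \|\nabla f\|_{L^q(\mu*\mathcal N_\sigma)}\le1\big\},$$
*where $G$ is a centered Gaussian process with covariance $\mathrm{Cov}_\mu(f*\varphi_\sigma,g*\varphi_\sigma)$. Moreover, $\sqrt n\,\Delta_n(\mu)\to\mathbb E\|G\|<\infty$.*

The limit is the one found by Goldfeld et al. (2024). What is new is the range of $\beta$, which cannot be enlarged.

**Proposition 1 (Sharpness for a fixed law).** *If $\beta>\beta_p$, some $\mu\in\mathcal S_\beta$ satisfies*
$$\limsup_n\frac{\log\Delta_n(\mu)}{\log n}=-\frac ap>-\frac12.$$
*If $p=2$, $d\ge2$ and $\beta=\sigma$, some $\mu\in\mathcal S_\beta$ satisfies $\limsup_n\sqrt n\,\Delta_n(\mu)=\infty$.*

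## 5 Conclusions and Future Directions

These results give the order of the empirical error over sub-Gaussian classes and the exact range of the fast rate. We have not tracked how the constants depend on $d$. It would also be useful to characterize the individual laws with the fast rate, since a given law can behave much better than the worst member of its class.

# Appendix

## A.0 Additional Notation

By scaling, take $\sigma=1$. Unless stated otherwise, the positive constants $c,C,\eta$ and those in $\lesssim$ depend only on $p,d,\kappa$, and may change between lines. It suffices to treat large $n$. Put $\ell=\log n$.

For $x,y\in\mathbb R^d$, write $r=|x|$, $\bar r=1+r$, $h=|y|$, $x_1=\langle x,y\rangle/h$ and $x^\perp=x-x_1y/h$. For $\mu\in\mathcal S_\beta$, let $\rho=\mu*\varphi$, $\rho_n=\hat\mu_n*\varphi$, and
$$m(dy)=e^{\kappa h^2/2}\mu(dy),\qquad \chi=\langle x,y\rangle-\tfrac{1+\kappa}2h^2,\qquad M(x)=\frac{\rho(x)}{\varphi(x)}=\int e^\chi dm,\qquad \Lambda=\log(e+M).$$

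Sub-Gaussianity with $\alpha=\kappa z$ reads $\int e^{-\kappa|y-z|^2/2}dm\le1$. Therefore
$$\sup_z m(B(z,1))\lesssim1,\qquad \rho(x)\lesssim e^{-cr^2},\qquad 1\lesssim M\le e^{r^2/2}.\tag{3}$$
The lower bound on $M$ is Jensen's inequality, as in Nietert et al. (2021). For $0<\tau<1$, any Borel set $Q$ and any $z$, Hölder's inequality and (3) give
$$\int_Qe^{\tau\chi-c|y-z|^2}dm\lesssim M_Q^\tau,\qquad M_Q(x):=\int_Qe^\chi dm.\tag{4}$$

Our basic flux is the *tube* $J_y(x)=y\int_0^1\varphi(x-ty)\,dt$, which satisfies $-\nabla\cdot J_y=\varphi(\cdot-y)-\varphi$. Let $\Phi$ be the normal distribution function and $\varphi^\perp\le1$ the standard Gaussian density in dimension $d-1$. Then $|J_y|=\varphi^\perp(x^\perp)[\Phi(x_1)-\Phi(x_1-h)]$. With $D=\operatorname{dist}(x,[0,y])$, this gives
$$|J_y|\le\varphi^\perp(x^\perp),\qquad |J_y|\lesssim e^{-D^2/2},\qquad |J_y|\lesssim\frac{\varphi(x-y)}{1+x_1-h}\ \text{ if }x_1\ge h.\tag{5}$$

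## A.1 Proofs for Section 3

### Proof of Theorem 1

Constants here depend on $p,d,c_0$. Assume $I=I(w)<\infty$. Put
$$u=\bar r|w|/\varphi,\qquad L=\bar r^{-1}\log(1+u),\qquad B=\{u>1,\ L<|w|/\rho\},\qquad g=\mathbb 1_B|w|/L.$$
Where $u\le1$, we have $L\ge|w|/(2\varphi)\gtrsim|w|/\rho$. Consequently
$$\int|w|^p(\rho+g)^{1-p}\lesssim I,\qquad\int gL^p\le I.$$

We first transport $g$ to a density $g'\lesssim(1+I)\varphi$ at cost $\mathsf W_p(g,g')^p\lesssim I$. On $B_k=B\cap\{e^{k-1}<u\le e^k\}$, $k\ge1$, we have $g\lesssim e^k\varphi$ and $L\gtrsim k/\bar r$.

- On $B_k\cap\{r^2\ge8k\}$, use the map $T_kx=x\sqrt{1-4k/r^2}$. It moves points by at most $4k/r\lesssim L$, has Jacobian $(|T_kx|/r)^{d-2}\gtrsim1$, and satisfies $\varphi(T_kx)=e^{2k}\varphi(x)$. The image density is thus $O(e^{-k}\varphi)$, which is summable in $k$.
- On $B_k\cap\{r^2<8k\}$, we have $L\gtrsim\bar r$. These parts of $g$ have total mass $O(I)$, and the product coupling sends them to a multiple of $\varphi$ at cost $O(I)$.

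Choose $\delta\asymp(1+I)^{-1}$ with $\delta\le1$ and $\delta g'\le\rho/2$, and set $\tilde\rho=\rho-\delta g'+\delta g$. Then $\tilde\rho\ge\delta(\rho+g)/2$ and $\mathsf W_p(\rho,\tilde\rho)^p\lesssim I$. By the triangle inequality and (1),
$$\mathsf W_p(2\rho,\rho+\nu)\le2\mathsf W_p(\rho,\tilde\rho)+\mathsf W_p(\tilde\rho+\rho,\tilde\rho+\nu)\lesssim(\delta^{1-p}I)^{1/p}\lesssim I^{1/p}+I.$$
We finish with an absorption step familiar from random matching (e.g., Goldman & Trevisan, 2021). Passing through $(\rho+\nu)/2$ gives
$$\mathsf W_p(\rho,\nu)\le2^{-1/p}\mathsf W_p(2\rho,\rho+\nu)+2^{-1/p}\mathsf W_p(\rho,\nu),$$
and the last term moves to the left. ∎

### Properties of the functional

**Lemma 1.** *(i) The functional $\mathsf N=I^{1/p}$ is subadditive and monotone in $|w|$.*

*(ii) For each $s\in(1,p]$, $\ \Psi(x,t)\lesssim t^s\rho^{1-s}(\Lambda/\bar r)^{p-s}$.*

*(iii) Let $p\ge2$, and let $z_1,\dots,z_n$ be i.i.d. vectors with $n\mathbb E|z_1|^2\le v^2$. Then*
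$$\mathbb E\Psi\Big(x,\Big|\sum_i(z_i-\mathbb Ez_i)\Big|\Big)\lesssim\Psi(x,v)+n\mathbb E\Psi(x,|z_1|).$$

*Proof.* (i) The function $\Psi$ increases in $t$, while $\Psi/t^p$ does not increase. So $\Psi^{1/p}$ is subadditive in $t$, and Minkowski's inequality applies.

(ii) With $v=\bar rt/\rho$, we have $\Psi\le t\bar r^{1-p}\min\{v,\log(1+v)+\Lambda\}^{p-1}$. If $\log(1+v)\le\Lambda$, the last factor is at most $v^{s-1}(2\Lambda)^{p-s}$. Otherwise it is at most $(2\log(1+v))^{p-1}\lesssim v^{s-1}$.

(iii) This is a case of Burkholder's (1973) inequality; we give the short argument. Split each $z_i$ according to whether $|z_i|\le v$. By Rosenthal's inequality, the centered sum of the small parts has $p$th moment $O(v^p)$, and $\Psi(x,t)\le\Psi(x,v)(1+(t/v)^p)$. The sum of the large parts has mean of norm at most $v$. Their number $K$ is binomial with mean at most $1$, and $\Psi$ of their sum is at most $K^p\sum_{|z_i|>v}\Psi(x,|z_i|)$. This has expectation at most $n\mathbb E\Psi(x,|z_1|)\,\mathbb E(1+K)^p$. ∎

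## A.2 Proofs for Section 4

### A.2.1 Variance of the flux

Put $\zeta=2-1/a$ and $y_*=2x/(1+\kappa)$.

**Lemma 2 (Tube estimates).** *If $\kappa<1$, there are $0<\tau_-<\tau_+<\zeta<1$ with*
$$|J_y|e^{-\kappa h^2/2}\lesssim\varphi(x)^\zeta(e^{\tau_-\chi}+e^{\tau_+\chi})e^{-c|y-y_*|^2}+(\varphi(x-y)+\varphi(x))e^{-\kappa h^2/2}.\tag{6}$$
*If $\kappa>1$, then with $\tau=2/(1+\kappa)<1<\zeta$,*
$$|J_y|^2e^{-\kappa h^2/2}\lesssim\bar r^{-2}\varphi(x)^\zeta\big(e^{\tau\chi-c|y-y_*|^2}+e^{-c(r^2+h^2)}\big).\tag{7}$$
*If $\kappa=1$, then*
$$|J_y|^2e^{-h^2/2}\lesssim\varphi(x)(e^\chi+e^{\chi/8})e^{-|x-y|^2/8}.\tag{8}$$

*Proof.* **Case $\kappa<1$.** Here $\zeta=4\kappa/(1+\kappa)^2$. By (5), the last term of (6) covers $x_1\notin[0,h]$. For $0\le x_1\le h$, put $h_*=2x_1/(1+\kappa)$, so that $\chi=\frac{1+\kappa}2h(h_*-h)$. Then
$$-\tfrac12D^2-\tfrac\kappa2h^2+\tfrac\zeta2r^2=-\tfrac{1-\zeta}2|x^\perp|^2+\tfrac{\kappa}{1+\kappa}\big(1+\tfrac{h_*}h\big)\chi.$$
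The coefficient of $\chi$ lies in $[\frac\kappa{1+\kappa},\frac{\kappa(3+\kappa)}{(1+\kappa)^2}]\subset(0,\zeta)$. Choose $\tau_\pm\in(0,\zeta)$ strictly on either side of this interval. The last term is then at most $\max\{\tau_-\chi,\tau_+\chi\}-c|\chi|$. Since $0\le h_*\le2h$, we have $|\chi|\ge(h-h_*)^2/2$. Finally, $|y-y_*|^2\le(h-h_*)^2+4|x^\perp|^2$.

**Case $\kappa>1$.** For $x_1\ge h$, combine the last bound in (5) with the identity
$$-|x-y|^2-\tfrac\kappa2h^2=-\tfrac\zeta2r^2+\tau\chi-\tfrac\kappa2|y-y_*|^2.$$
The factor $\bar r^{-2}$ appears because $x_1-h\ge\frac{\kappa-1}2h-C|y-y_*|$, whence $\bar r\lesssim(1+x_1-h)(1+|y-y_*|)$. For $x_1<h$, we have $D^2+h^2\ge r^2$. Since $\zeta=2(1+\kappa^2)/(1+\kappa)^2<\min\{2,\kappa\}$, it follows that $D^2+\kappa h^2/2\ge\zeta r^2/2+c(r^2+h^2)$.

**Case $\kappa=1$.** The quantity $-D^2-h^2/2+r^2/2$ equals

- $\chi-|x-y|^2/2$ if $x_1\ge h$;
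- $-(|x^\perp|^2+h^2-x_1^2)/2$ if $0\le x_1\le h$;
- $-(r^2+h^2)/2$ if $x_1\le0$.

As $\chi=h(x_1-h)$, the last two expressions are at most $(\chi-|x-y|^2)/8$. ∎

**Cells.** Fix a small $\delta=\delta(\kappa)\le1/10$. Partition the unit sphere into finitely many sets of diameter at most $\delta$, and consider the cones over them. A *cell* $Q$ is the part of a cone where $h_Q\le|y|<(1+\delta)h_Q$, with $h_Q=(1+\delta)^j$ and $j\ge0$. Its diameter is at most $3\delta h_Q$. Define
$$Q^*=\{x:\operatorname{dist}(y_*,Q)\le\delta h_Q\},\qquad\Theta_Q=\min\{M_Q,1/M\}\le1.$$
If $x\in Q^*$, then $r\asymp h_Q$ and $\langle x,y\rangle\ge rh/2$ for all $y$ in the cone of $Q$. If $x\notin Q^*$, then $|y-y_*|\gtrsim r+h_Q$ for $y\in Q$.

**The flux.** Let $\xi_y=J_y$ if $\kappa\ge1$ or $|y|<1$. If $\kappa<1$ and $y$ lies in a cell $Q$ of positive mass, we first mix within the cell:
$$\xi_y(x)=\frac1{\mu(Q)}\int_Q\big[J_{y'}(x)+J_{y-y'}(x-y')\big]\mu(dy').$$
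In all cases, $|\xi_y|\le2$ and $-\nabla\cdot\xi_y=\varphi(\cdot-y)-\varphi$. Thus
$$w_n=\frac1n\sum_i(\xi_{X_i}-\mathbb E\xi_X)\quad\text{satisfies}\quad-\nabla\cdot w_n=\rho_n-\rho.$$
Let $V(x)=\mathbb E|\xi_X(x)|^2$, so that $\mathbb E|w_n|^2\le V/n$. Put $f_Q=\mu(Q)^{-1}\int_Q|J_y|\,d\mu\le1$ if $\kappa<1$, and $f_Q=1$ if $\kappa>1$.

**Lemma 3 (Variance for $\kappa\neq1$).** *There is a family $\mathcal A$ of at most $C$ cells, depending on $\mu$, such that*
$$V\lesssim\rho^\zeta\,\Xi\ \ (\kappa<1),\qquad V\lesssim\bar r^{-2}\rho^\zeta\,\Xi\ \ (\kappa>1),\qquad\Xi:=e^{-cr}+\sum_{Q\in\mathcal A}\mathbb 1_{Q^*}\Theta_Q^\eta f_Q.$$
*Moreover, for each fixed $\eta>0$ and each $Q\in\mathcal A$,*
$$\int_{Q^*}\Theta_Q^\eta\lesssim h_Q^{d-2},\qquad\text{and, if }\kappa<1,\qquad\int_{Q^*}\Theta_Q^\eta f_Q^a\lesssim h_Q^{(d-1)(1-a)-1}.\tag{9}$$

*Proof.* By (5), the points $|y|<1$ contribute $O(\varphi^\zeta e^{-cr^2})$ to $V$.

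For $\kappa<1$, the within-cell fluxes are negligible as well. Indeed, $|J_{y-y'}(x-y')|^2\lesssim\varphi(x-y)e^{9\delta^2h^2}$ for $y,y'\in Q$. For small $\delta$, Hölder's inequality bounds the $\mu$-integral of the right side by $C\rho^{(1+\zeta)/2}\lesssim\rho^\zeta e^{-cr^2}$. What remains of $V$ is at most $2\sum_Qf_Q\int_Q|J_y|\,d\mu$.

Now integrate (6) or (7) over each cell against $m$. The last terms of these bounds contribute $O(\rho^\zeta e^{-cr^2})$ in total; for (6), use $\varphi\lesssim\rho\lesssim\rho^\zeta e^{-cr^2}$. By (4), so do the cells with $x\notin Q^*$. For $x\in Q^*$, (4) gives terms $\varphi^\zeta M_Q^\tau$ with $0<\tau<\zeta$. Since $M_Q\le M$ and $M\gtrsim1$,
$$\varphi^\zeta M_Q^\tau=\rho^\zeta M_Q^\tau M^{-\zeta}\lesssim\rho^\zeta\Theta_Q^\eta.$$

It remains to discard all but boundedly many cells. Choose $C_1$ with $r\le C_1h_Q$ on $Q^*$, and call $Q$ *heavy* if $\mu(Q)\ge e^{-(1+C_1^2)h_Q^2}$. If $Q$ is not heavy, then $M_Q\le\mu(Q)e^{r^2/2}\le e^{-h_Q^2}$ on $Q^*$.

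Next, let $Q$ be the innermost heavy cell of a cone, and let $Q'$ lie in the same cone with $h_{Q'}\ge C_2h_Q$. For large $C_2$ and $x\in Q'^*$,
$$M(x)\ge\mu(Q)e^{rh_Q/2-2h_Q^2}\ge e^{r/4}.$$
Cells of these two kinds contribute $O(e^{-cr})$ to $\sum\mathbb 1_{Q^*}\Theta_Q^\eta$. Let $\mathcal A$ consist of the other cells; each cone contains boundedly many.

For (9), let $y\in Q$. Along any line parallel to $y$, the function $\log M_Q$ has slope at least $h_Q/2$. Since $\Theta_Q\le\min\{M_Q,1/M_Q\}$, the integral of $\Theta_Q^\eta$ along such a line is $O(1/h_Q)$. This proves the first bound. With $|J_y|\le\varphi^\perp(x^\perp)$, it also gives $\int\Theta_Q^\eta f_Q\lesssim1/h_Q$ for $\kappa<1$. Hölder's inequality with exponents $1/a$ and $1/(1-a)$ yields the second bound. ∎

**Lemma 4 (Variance for $\kappa=1$).** *There is a partition $(\mathcal L_k)_{k\ge1}$ of $\mathbb R^d$ such that, with $t_k=\sqrt{8(k+1)}$,*
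$$V\lesssim\rho\,e^{-k/8}\quad\text{and}\quad M\lesssim e^{k+rt_k}\quad\text{on }\mathcal L_k,$$
*and every ray from the origin meets $\mathcal L_k$ in a set of length $O(t_k)$.*

*Proof.* Let $F=M^{-1}\int e^{\chi-|x-y|^2/8}dm\in(0,1]$ and $\mathcal L_k=\{e^{-k}<F\le e^{1-k}\}$. By (8) and Jensen's inequality,
$$V\lesssim\varphi\,\big(MF+(MF)^{1/8}\big)\lesssim\rho F^{1/8}.$$

Let $x\in\mathcal L_k$ and $t=t_k$. Points $y$ outside $B(x,t)$ contribute at most $e^{-k-1}$ to $F$, so $M_{B(x,t)}(x)\ge e^{-k}M(x)/2$. On this ball $\chi\le rt-|x-y|^2$. Hence $M\lesssim e^{k+rt}$ by (3).

Suppose $r\omega,r'\omega\in\mathcal L_k$ with $|\omega|=1$ and $4t\le r<r'$. Since $\langle\omega,y\rangle\ge r-t$ on $B(r\omega,t)$,
$$e^{(r'-r)(r-t)-k}\lesssim M(r'\omega)\lesssim e^{k+r't}.$$
Thus $(r'-r)(r-2t)\le2k+rt+C$, which gives $r'-r\lesssim t$. ∎

### A.2.2 Proof of Theorem 2: upper bound

Since $|w_n|\le4$, we have $\Psi(x,|w_n|)\lesssim\bar r^{p-1}|w_n|$. Lemmas 3 and 4 give $V\lesssim e^{-cr^2}$, so $\mathbb EI(w_n)\lesssim n^{-1/2}$. By Theorem 1, it suffices to prove
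$$\mathbb E\mathsf N(w_n)\lesssim n^{-1/2}+(n^{-a}\ell^b)^{1/p}.\tag{10}$$

**Step 1: an integral estimate for $\kappa\ne1$.** By Lemmas 1(ii) and 3, for $s\in(1,p]$,
$$\Psi\big(x,\sqrt{V/n}\big)\lesssim E_s:=n^{-s/2}\rho^{1-s/(2a)}\Lambda^p\cdot\begin{cases}\bar r^{s-p}\,\Xi^{s/2},&\kappa<1,\\ \bar r^{-p}\,\Xi^{1/2},&\kappa>1.\end{cases}$$
The factor $\Lambda^p$ is absorbed by decreasing $c$ and $\eta$ in $\Xi$, because $\Lambda\lesssim\bar r^2$ and $\Theta_Q\le1/M$.

Let $b_0=b$ if $\kappa<1$, and $b_0=(d-2-p)/2\le b$ if $\kappa>1$. We choose $s=s(x)$, with at most three values and with $s\le2$ if $\kappa<1$, so that
$$\int E_{s(x)}(x)\,dx\lesssim n^{-p/2}+n^{-a}\ell^{b_0}.\tag{11}$$

If $2a>p$, take $s=p$ and use $\rho\lesssim e^{-cr^2}$. Now suppose $2a\le p$. By (9), the term of $E_{2a}$ belonging to $Q\in\mathcal A$ has integral $O(n^{-a}h_Q^{2b_0})$. Fix a small $c_3$ and a large $C_3$.

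- For $r>C_3\sqrt\ell$, take $s\in(1,2a)$. Then $E_s\lesssim e^{-cr^2}$, and the contribution is $O(n^{-p/2})$.
- For $c_3\sqrt\ell\le r\le C_3\sqrt\ell$, take $s=2a$. Only cells with $h_Q\asymp\sqrt\ell$ occur, and the contribution is $O(n^{-a}\ell^{b_0})$.
- For $r<c_3\sqrt\ell$ and $2a=p$, take $s=p$. The contribution is $O(n^{-p/2}(1+\ell^{b_0}))$.
- For $r<c_3\sqrt\ell$ and $2a<p$, take $s\in(2a,p]$, with $s\le2$ if $\kappa<1$. Then $E_s\lesssim n^{-s/2}\varphi^{1-s/(2a)}$, and the contribution is $O(n^{-a-c})$.

This proves (11). For $s\le2$, we have $\mathbb E|w_n|^s\le(V/n)^{s/2}$, so $\mathbb E\Psi(x,|w_n|)\lesssim E_s$. Hence (10) holds if $\kappa<1$, and also if $\kappa>1$ and $p\le2$.

**Step 2: the case $\kappa=1$.** If $p<2$, then $V\lesssim\rho$ gives $\mathbb EI(w_n)\lesssim n^{-p/2}\int\rho^{1-p/2}\lesssim n^{-p/2}$.

Let $p\ge2$ and $R=\sqrt{2\ell}$. On $\mathcal L_k$ we have $\Lambda/\bar r\lesssim k$. So for $s\in\{3/2,2\}$,
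$$\mathbb E\Psi(x,|w_n|)\lesssim n^{-s/2}\rho^{1-s/2}k^pe^{-k/16}.$$
Use $s=2$ on $\mathcal L_k\cap\{r\le R+4t_k\}$, a set of volume $O(t_k(R+4t_k)^{d-1})$. On the rest of $\mathcal L_k$,
$$\rho\lesssim e^{-r^2/2+rt_k+t_k^2/8}\le n^{-1}e^{-(r-R)^2/5},$$
and we use $s=3/2$. Summing over $k$ gives $\mathbb EI(w_n)\lesssim R^{d-1}/n$, which implies (10).

**Step 3: one observation.** For fixed $s\in(1,p)$ and $h\ge1$, we claim
$$I(J_y/n)\lesssim n^{-s}h^{-p-1}e^{s(s-1)h^2/2}.\tag{12}$$
With $u=\bar r|J_y|/(n\varphi)$, the definition of $\Psi$ gives
$$\Psi(x,|J_y|/n)\le\bar r^{-p}\varphi\,u\log^{p-1}(1+u),\qquad u\log^{p-1}(1+u)\lesssim u^s\min\{u,1/u\}^\eta.$$
We also use the identity $\varphi(x-y)^s\varphi(x)^{1-s}=e^{s(s-1)h^2/2}\varphi(x-sy)$. Fix $s'\in(1,s)$.

On $\{x_1\ge s'h\}$, (5) gives $u\lesssim(1+|x^\perp|)U$, where $U=n^{-1}e^{hx_1-h^2/2}$. Thus
$$\Psi\lesssim h^{-p}n^{-s}e^{s(s-1)h^2/2}(1+|x^\perp|)^p\varphi^\perp(x^\perp)\min\{U,1/U\}^\eta.$$
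The last factor has $x_1$-integral $2/(\eta h)$, as required.

On $\{x_1<s'h\}$, we have $\Psi\lesssim n^{-s}|J_y|^s\varphi^{1-s}$. By Jensen's inequality in the definition of $J_y$, its integral is at most a constant times
$$n^{-s}h^s\max_{0\le t\le1}e^{[s(s-1)t^2-(st-s')_+^2]h^2/2}\le n^{-s}h^se^{s(s-1)h^2/2-ch^2}.$$
This proves (12).

**Step 4: the case $\kappa>1$, $p>2$.** The classes $\mathcal S_\beta$ are nested and $\kappa_p<2p-1$, so we may assume $\kappa<2p-1$. Then $\theta<p$. Define $h_0\le H$ and $R$ by
$$e^{\kappa h_0^2/2}=n,\qquad e^{\kappa H^2/2}=nh_0^{d-1},\qquad R=h_0/\tau,\qquad\tau=2/(1+\kappa).$$
Then $H\le h_0+1$ and $R^2/2=a\ell$. Also $\mu(|y|>H)\lesssim1/n$ by (3).

Split $w_n$ according to whether $|X_i|\le H$. By Cauchy–Schwarz, $|\mathbb E[J_X\mathbb 1_{|X|>H}]|\lesssim\sqrt{V/n}$. Apply Lemma 1(iii) to the inner part and Lemma 1(i) to the outer part:
$$\mathbb E\mathsf N(w_n)\lesssim\Big(\int\Psi\big(x,\sqrt{V/n}\big)dx\Big)^{1/p}+\Big(n\!\int_{h\le H}\!I(J_y/n)\,d\mu\Big)^{1/p}+n\!\int_{h>H}\!\mathsf N(J_y/n)\,d\mu.$$
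The first term is controlled by (11). We treat the others in three ranges.

*Range $h\le h_0$, $r\le R$.* Here $\tau\chi\le h(h_0-h)\le\kappa(h_0^2-h^2)/2$. So (7) gives $|J_y/n|^2\lesssim n^{-1}\bar r^{-2}\rho^\zeta$. Taking $C_3\sqrt\ell\ge R$ in Step 1 ensures $s=s(x)>2$. Then
$$n\int_{h\le h_0}|J_y/n|^sd\mu\lesssim\frac Vn\,\big(n^{-1}\bar r^{-2}\rho^\zeta\big)^{(s-2)/2}.$$
By Lemmas 1(ii) and 3, $n\int_{h\le h_0}\Psi(x,|J_y|/n)\,d\mu\lesssim E_s$, and (11) applies.

*Range $h\le h_0$, $r>R$.* By (7) and (4), $V\lesssim\bar r^{-2}\varphi^\zeta M^\tau$. Lemma 1(ii) with $s=2$ gives
$$n\int\Psi(x,|J_y|/n)\,d\mu\lesssim n^{-1}\bar r^{-p}\varphi^{1-1/a}M^{\tau-1}\Lambda^p\lesssim n^{-1}\bar r^{-p}\varphi^{1-1/a}.$$
The integral over $r>R$ is $O(n^{-a}R^{d-2-p})$.

*Range $h>h_0$.* Apply (12) with $s=(1+\kappa)/2$, for which $s(s-1)=\theta\kappa$ and $s-\theta=a$. With $T=e^{\kappa h^2/2}/n$, we get
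$$I(J_y/n)\lesssim n^{-a}h_0^{-p-1}T^\theta,\qquad n\,d\mu=T^{-1}dm.$$
Covering spherical shells by unit balls and using (3),
$$\int_{h_0<h\le H}T^{\theta-1}dm\lesssim h_0^{(d-1)\max\{1,\theta\}},\qquad\int_{h>H}T^{\theta/p-1}dm\lesssim h_0^{(d-1)\theta/p}.$$
Both remaining terms are therefore $O((n^{-a}\ell^b)^{1/p})$, and (10) follows. ∎

### A.2.3 Proof of Theorem 2: lower bound

The law $\frac12(\delta_y+\delta_{-y})$ with $|y|=\beta$ belongs to $\mathcal S_\beta$. Since $\mathsf W_p$ dominates the distance between means, it has $\Delta_n\gtrsim n^{-1/2}$. The other term follows from the next lemma with $\mu_0=\delta_0$ and $D_0=0$.

**Lemma 5.** *Let $\mu_0\in\mathcal S_\beta$ be supported in $B(0,D_0)$, and let $0<\vartheta\le1$. There are $\nu_n\in\mathcal S_\beta$, converging to $\delta_0$ in $\mathsf W_p$, such that for large $n$,*
$$\Delta_n\big((1-\vartheta)\mu_0+\vartheta\nu_n\big)\gtrsim(n^{-a}\ell^b)^{1/p}e^{-CD_0\sqrt\ell}.$$
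*If $\kappa=1$, the exponential factor can be omitted. Constants may depend on $D_0$ and $\vartheta$.*

*Proof.* Let $\mathcal Y$ be a symmetric, $1$-separated set of $K\asymp h^{d-1}$ points on the sphere of radius $h$, where $h=h(n)\to\infty$ is chosen below. Let $\nu_n$ give mass $\epsilon_0=c_4e^{-\kappa h^2/2}$ to each point of $\mathcal Y$ and the rest to $0$.

For $|\alpha|\le1$ and large $h$, symmetry gives
$$\int e^{\langle\alpha,y\rangle}d\nu_n-1\le\epsilon_0Kh^2e^h|\alpha|^2\le|\alpha|^2/(2\kappa).$$
For $|\alpha|\ge1$, the left side is at most $c_4e^{|\alpha|^2/(2\kappa)}\sum_{y\in\mathcal Y}e^{-\kappa|y-\alpha/\kappa|^2/2}$, and the sum is bounded. So $\nu_n\in\mathcal S_\beta$ for small $c_4$.

The mixture $\mu$ has mass $\epsilon=\vartheta\epsilon_0$ at each point of $\mathcal Y$, and the rest of its mass in $B(0,D_0)$.

**Case $\kappa<1$.** Put $R=(1+\kappa)h/2$, $A=\{r\ge R\}$, $t=1/R$, and $\pi=K\epsilon\asymp R^{d-1}e^{-\zeta R^2/2}$. Choose $R$ large so that
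$$R^{d-3}e^{2D_0R-R^2/(2a)}=c_5/n,$$
with $c_5$ small. Writing $P=R^{d-2}e^{D_0R-R^2/2}$, we then have $\sqrt{\pi/n}\asymp c_5^{-1/2}P$ and $n\pi\to\infty$.

By the central limit theorem, $\hat\mu_n(\mathcal Y)\ge\pi+\sqrt{\pi/n}$ with probability bounded below. On that event,
$$\rho_n(A)\ge\big(\pi+\sqrt{\pi/n}\big)\big(1-\Phi(R-h)\big),\qquad\rho(A^t)\le\pi+\mathcal N_1(r\ge R-t-D_0).$$
The Gaussian tail on the right is $O(P)$. So is $\pi\Phi(R-h)$, because $\kappa h^2+(h-R)^2=R^2$. For small $c_5$, (2) gives
$$\mathsf W_p(\rho_n,\rho)^p\gtrsim R^{-p}P\gtrsim n^{-a}R^{2b}e^{-D_0R}.$$

**Case $\kappa\ge1$.** Let $v=1$ if $\theta\le1$, and $v=\ell^{-(d-1)/2}$ otherwise. Define $h$ by $\epsilon=uv/n$, where $u>0$ is a small constant. Let $t=1/h$ if $\kappa>1$, and $t=1/10$ if $\kappa=1$. Put
$$R=\frac{h^2/2+\log(n/u)+D_0}{h-D_0}=\frac h2+\frac\ell h+O(D_0+1/h).$$
For $y\in\mathcal Y$, define
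$$A_y=\{R+t\le x_1\le R+2t,\ |x^\perp|\le\tfrac1{10}\},\qquad A_y'=\{R\le x_1\le R+3t,\ |x^\perp|\le\tfrac15\}.$$
Then $A_y^t\subset A_y'$. The sets $A_y$ are disjoint, because $R/h\to(1+\kappa)/2\ge1$.

On $A'_y$, the choice of $R$ gives $\varphi(x)e^{D_0r}\le(u/n)\varphi(x-y)$. Also
$$\sum_{y'\in\mathcal Y}\frac{\varphi(x-y')}{\varphi(x-y)}\le\sum_{y'\in\mathcal Y}e^{-|y'-y|^2/4+|y'-y|}\le C.$$
Hence $\rho\le C(u/n)\varphi(x-y)$ on $A_y'$. For large $n$, the quantity $t(1+|R-h|)$ is bounded independently of $u$, so $\varphi(x-y)$ varies by a bounded factor on $A_y'$. For small $u$, we conclude that
$$\rho(A_y')\le\frac1{2n}\int_{A_y}\varphi(x-y)\,dx.$$

Let $S$ be the set of points of $\mathcal Y$ that occur in the sample. Applying (2) to $\bigcup_{y\in S}A_y$ gives
$$\mathsf W_p(\rho_n,\rho)^p\gtrsim|S|\,t^{p+1}n^{-1}e^{-(R-h)^2/2}.$$
The events $\{y\in S\}$ are negatively correlated, and $\mathbb E|S|\asymp Kv\gtrsim1$. By the Paley–Zygmund inequality, $|S|\gtrsim Kv$ with probability bounded below.

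Finally, $\kappa h^2/2=\ell+\log(1/v)+O(1)$, so
$$\ell+\tfrac12(\ell/h-h/2)^2=a\ell-\theta\log(1/v)+O(1).$$
Replacing $\ell/h-h/2$ by $R-h$ changes the left side by $O(1+D_0\sqrt\ell)$, and by $O(1)$ if $\kappa=1$. Since $Kt^{p+1}v^{1-\theta}\asymp\ell^b$, the lemma follows. ∎

This completes the proof of Theorem 2. Corollary 1 follows immediately.

### A.2.4 Proof of Theorem 3

Constants may now depend on $\mu$. Let $\mathbb B=L^p(\rho^{1-p}dx;\mathbb R^d)$.

**Step 1: the central limit theorem for $\sqrt n\,w_n$ in $\mathbb B$.** By nesting, it suffices to consider $\kappa=\kappa_p$, and also $\kappa>1$ when $p=2$.

For $p\le2$, we need $\int V^{p/2}\rho^{1-p}<\infty$. If $p=2$ and $\kappa>1$, this follows from $V\lesssim\rho^\zeta$. If $p=2$ and $\kappa=d=1$, it follows from Lemma 4. If $p<2$ and $\kappa=\kappa_p$, Lemma 3 bounds the integrand by $C\Xi^{p/2}$. This is integrable because $\mathcal A$ is finite and each $Q^*$ is bounded.

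For $p>2$ and $\kappa=\kappa_p$, we show $\mathbb E\|J_X\|_{\mathbb B}^2<\infty$. The norm is bounded for $h\le1$, so let $h>1$. Since $\rho\gtrsim\varphi$, the part of $\|J_y\|_{\mathbb B}^p$ over $\{x_1\le h\}$ is $O(e^{(p-1)h^2/2})$. Its $(2/p)$th power is $\mu$-integrable because $\kappa_p>2(p-1)/p$.

For the other part, put $s=(1+\kappa)/2\in(1,p)$. The relation $2a=p$ says that $\kappa(s-p/2)=s(s-1)$. Partition $\{h>1\}$ into sets $S$ of diameter at most $1/\sup_S|y|$, with polynomially many in each unit shell. Let $y\in S$ with $\mu(S)>0$. We use two lower bounds:
$$\rho(x)\gtrsim\mu(S)\varphi(x-y)e^{-|x-sy|},\qquad\rho(x)\gtrsim\varphi(x)e^{\langle x,z\rangle}.$$
The first comes from integrating over $S$ only. In the second, which is Jensen's inequality, $z$ is the mean of $\mu$ conditioned on the part of the cone of $y$ outside the unit ball. For $\mu$-almost every $y$ this part has positive mass, and $\langle y,z\rangle\ge h/2$. There are only finitely many such $z$.

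Raise these bounds to the powers $s-p$ and $1-s$, and use $|J_y|\lesssim\varphi(x-y)$ for $x_1>h$. This gives
$$\int_{x_1>h}|J_y|^p\rho^{1-p}\lesssim\mu(S)^{s-p}e^{s(s-1)h^2/2-ch}\lesssim\mu(S)^{-p/2}e^{-ch},$$
where the last step uses $\mu(S)\lesssim e^{-\kappa h^2/2}$. So $S$ contributes $O(e^{-ch})$ to the second moment, and these contributions are summable.

In all cases, $\sqrt n\,w_n$ converges in law to a Gaussian element $Z$ of $\mathbb B$. The process $G(f)=\int\langle Z,\nabla f\rangle$ has the stated covariance, since $\int\langle\xi_y,\nabla f\rangle=f*\varphi(y)-f*\varphi(0)$.

**Step 2: linearization.** We give a direct version of the differentiability argument of Goldfeld et al. (2024). Since $\rho_n\to\rho$ in $L^1$ in probability, Skorokhod's representation lets us assume that, almost surely, $z_n=\sqrt n\,w_n\to Z$ in $\mathbb B$ and $\rho_n\to\rho$ in $L^1$.

By the Hahn–Banach theorem, there is a divergence-free $z'\in\mathbb B$ with $\|Z+z'\|_{\mathbb B}=\|G\|$. Apply (1) with the flux $(z_n+z')/\sqrt n$. The ratio $\rho/((1-t)\rho+t\rho_n)$ is at most $1/(1-t)$ and tends to $1$ in measure. Since $(1-t)^{-1/q}$ is integrable, dominated convergence gives
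$$\limsup_n\sqrt n\,\mathsf W_p(\rho_n,\rho)\le\|G\|.$$

Conversely, let $f\in C_0^\infty$ with $\|\nabla f\|_{L^q(\rho)}\le1$. Taylor's formula along an optimal coupling gives
$$n^{-1/2}\int\langle z_n,\nabla f\rangle=\int f\,(\rho_n-\rho)\le\mathsf W_p(\rho_n,\rho)+C_f\mathsf W_p(\rho_n,\rho)^{\min\{p,2\}}.$$
Thus $\liminf_n\sqrt n\,\mathsf W_p(\rho_n,\rho)\ge G(f)$, and we take the supremum over $f$.

Finally, $\sqrt n\,\mathsf W_p(\rho_n,\rho)\le p\|z_n\|_{\mathbb B}$ is uniformly integrable, so the expectations converge. ∎

### A.2.5 Proof of Proposition 1

Put $\varepsilon_n=n^{-a/p}e^{-\ell^{2/3}}$ in the first case, and $\varepsilon_n=n^{-1/2}$ in the second. The space $(\mathcal S_\beta,\mathsf W_p)$ is convex and complete. Each $\Delta_n$ is $2$-Lipschitz on it, as one sees by coupling the samples.

Compactly supported laws are dense in $\mathcal S_\beta$. To see this, replace $X$ on $\{|X|>R\}$ by its conditional mean on that event, which preserves membership by Jensen's inequality, and let $R\to\infty$.

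Suppose that $\sup_n\Delta_n(\mu)/\varepsilon_n<\infty$ for every $\mu\in\mathcal S_\beta$. By Baire's theorem, this supremum is uniformly bounded on a neighborhood of some compactly supported $\mu_0$. For small $\vartheta$ and large $n$, that neighborhood contains the mixtures of Lemma 5. For these mixtures $\Delta_n/\varepsilon_n\to\infty$, a contradiction.

Hence some $\mu\in\mathcal S_\beta$ has $\limsup_n\Delta_n(\mu)/\varepsilon_n=\infty$. This proves the second claim, and together with the upper bound of Theorem 2 it proves the first. ∎
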